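\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\F{\mathbb F}
\def\cP{\mathcal P}
\def\cC{\mathcal C}
\def\cG{\mathcal G}
\def\rF{\mathrm F}
\def\tp{{\mathsf T}}
\def\la{\langle}
\def\ra{\rangle}
\def\Ind{\operatorname{Ind}}
\def\Irr{\operatorname{Irr}}
\def\Sp{\operatorname{Sp}}
\def\Tr{\operatorname{Tr}}
\def\tr{\operatorname{tr}}

\title[Characters of Sylow $p$-subgroups of $\rF_4(q)$]{Constructing the characters of a Sylow $p$-subgroup of $\rF_4(q)$ from minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U$ be a Sylow $p$-subgroup of $\rF_4(q)$, where $q$ is a power of the odd prime $p$. Goodwin, Le, Magaard and Paolini used a computer to parametrize the irreducible characters of $U$ and to induce each of them from a linear character. We do this by hand. The problem becomes the classification, under affine substitutions, of linear combinations of the minors of a symmetric $3\times3$ matrix, and this is carried out by completing the square. All exceptional behaviour for $p=3$ comes from translating a polynomial of degree at most $4$ in one variable.
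\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is an odd prime, $q$ is a power of $p$, and $U$ is a Sylow $p$-subgroup of the Chevalley group $\rF_4(q)$. Our purpose is to give a short proof of the main theorem of Goodwin, Le, Magaard and Paolini \cite[Theorem 1.1]{GLMP}, in the following form.

\begin{theorem}\label{thm:main}
For every odd $q$, Table \ref{tab:main} lists each irreducible character of $U$ exactly once. Each character is induced from a linear character of a subgroup, and both the subgroup and the linear character are obtained from the table as in \S\ref{ss:construct}. The number of characters of each degree is given in Table \ref{tab:degrees}.
\end{theorem}

In particular, the parametrization is the same for all $p>3$, and then every degree is a power of $q$. For $p=3$ three rows of the table change, and $9(q-1)^4/2$ characters of degree $q^4/3$ appear. Our labels are not those of \cite{GLMP}, but they carry the same information: a complete list without repetitions, inducing data and degrees. The totals agree with \cite[Table 3]{GLMP}. No result of that paper is used.

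The proof in \cite{GLMP} divides $\Irr(U)$ among the $105$ antichains of positive roots and runs a reduction algorithm, based on \cite{HLM}, in GAP. The output consists of $177$ abelian and $6$ nonabelian ``cores'', and the latter require a second reduction theory. The algorithm has since been extended to types $\mathrm D_6$ and $\mathrm E_6$ in \cite{LMP1}, and to $\rF_4(2^f)$ in \cite{LMP2}. For large $p$ one may instead classify coadjoint orbits. This was done by Goodwin, Mosch and R\"ohrle \cite{GMR}, and by Surkov \cite{Su}, whose answer for $\rF_4$ is a list of $883$ supports. Both of these works also rely on programs.

Our tools are old. The main one is the little group method of Wigner and Mackey, which Ignatev and Venchakov have applied to Sylow subgroups of classical groups \cite{IV,Ve}. Lemma \ref{lem:centre} is the usual argument for a normal Heisenberg subgroup; compare \cite{HLM}. The $14$-dimensional module for $\Sp_6$ and its description by minors are classical, see \cite{Ig,IR}. Monomial normal forms under triangular congruence are also known, see \cite{Sz}. That Artin--Schreier polynomials cause degrees which are not powers of $q$ was seen in \cite{LM,GLMP}. What we add is the combination of these tools, which makes the whole calculation small.

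Here is an outline. Write $U=Q\rtimes K$, where $Q$ is a Heisenberg group of order $q^{15}$ and $K$ is a Sylow $p$-subgroup of $\Sp_6(q)$. Characters that are nontrivial on $Z(Q)$ correspond directly to characters of $K$. The others lie over linear characters of $Q$. We identify these with polynomials
\begin{equation}\label{eq:P}
P(X)=\zeta\det X+\tr(cX^\#)+\tr(gX)+\tau
\end{equation}
in a symmetric $3\times3$ matrix $X$, where $X^\#$ is the adjugate, $c$ and $g$ are symmetric matrices, and $\zeta,\tau$ are scalars. The group $K$ acts by substitutions $X\mapsto uXu^\tp+Y$ with $u$ unitriangular. If $\zeta\neq0$, a translation removes $c$. If $\zeta=0$, we complete the square. Every stabilizer turns out to be a semidirect product of a vector group and a group of order at most $q^3$, so a second use of the little group method finishes the work. Section \ref{sec:method} sets up this procedure, and Section \ref{sec:stab} carries it out.

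\section{Preliminaries}

\subsection{Background on characters}
Put $F=\F_q$ and $v=q-1$, and fix a nontrivial additive character $\phi$ of $F$. The characters of an $F$-vector space $M$ are the maps $\phi_f=\phi\circ f$ with $f\in M^*$. From character theory we need only the following case of the theorems of Clifford and Gallagher \cite[(6.11), (6.17)]{Is}.

\begin{lemma}\label{lem:little}
Let $M$ be an abelian normal subgroup of a finite group $H$. Suppose that $\mu\in\Irr(M)$ has stabilizer $M\rtimes T$ in $H$. For $\psi\in\Irr(T)$ put $(\mu\psi)(mt)=\mu(m)\psi(t)$. Then $\psi\mapsto\Ind_{MT}^H(\mu\psi)$ is a bijection from $\Irr(T)$ onto the set of irreducible characters of $H$ lying over $\mu$.
\end{lemma}

Each irreducible character of $H$ lies over exactly one $H$-orbit in $\Irr(M)$. So if $H$ splits over $M$, the lemma describes all of $\Irr(H)$.

\subsection{Symmetric matrices}
Let $A$ be the space of symmetric $3\times3$ matrices over $F$, identified with $A^*$ by the form $\tr(fX)$. Let $e_i$ and $E_{ij}$ be the standard vectors and matrix units. For column vectors we write $\xi\cdot\eta=\frac12(\xi\eta^\tp+\eta\xi^\tp)$. Let $S$ be the group of matrices
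$$
u(x,y,z)=\begin{pmatrix}1&x&z\\0&1&y\\0&0&1\end{pmatrix}.
$$
In $S^x$, $S^y$, $S^{xz}$ and $S^{yz}$ only the indicated coordinates may be nonzero. The action $f\mapsto u^\tp fu$ of $S$ on $A$ fixes $f_{11}$, and on the other entries it is
\begin{equation}\label{eq:cong}
\begin{aligned}
f_{12}&\mapsto f_{12}+xf_{11},\\
f_{13}&\mapsto f_{13}+yf_{12}+zf_{11},\\
f_{22}&\mapsto f_{22}+2xf_{12}+x^2f_{11},\\
f_{23}&\mapsto f_{23}+xf_{13}+yf_{22}+(z+xy)f_{12}+xzf_{11},\\
f_{33}&\mapsto f_{33}+2yf_{23}+2zf_{13}+y^2f_{22}+2yzf_{12}+z^2f_{11}.
\end{aligned}
\end{equation}
In normal forms, each letter $a$ denotes an arbitrary nonzero scalar and each letter $b$ an arbitrary scalar. For instance, $\la a_{12},b_{33}\ra$ stands for the $f\in A$ with $f_{12}=f_{21}\ne0$, with $f_{33}$ arbitrary, and with all other entries zero.

\begin{table}[ht]\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|l|}
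\hline
&Representatives&Stabilizer&Number\\ \hline\hline
(a)&$\la a_{11},a_{22}\ra$, $\la a_{12}\ra$&$1$&$vq$\\
&$\la a_{11},b_{23}\ra$&$S^y$&$vq$\\
&$\la b_{13},b_{22}\ra\ne0$&$xf_{13}+yf_{22}=0$&$q^2-1$\\
&$\la b_{23}\ra$&$S$&$q$\\ \hline
(b) I&$\la b_{33}\ra$&$S$&$q$\\
\phantom{(b)} II&$\la a_{22},b_{33}\ra$, $\la a_{23}\ra$&$S^{xz}$&$q^2-1$\\
\phantom{(b)} III&$\la a_{11},b_{33}\ra$, $\la a_{13}\ra$&$S^y$&$q^2-1$\\
\phantom{(b)} IV&$\la a_{13},a_{22}\ra$&$xf_{13}+yf_{22}=0$, $2z=xy$&$v^2$\\
\phantom{(b)} V&$\la a_{11},a_{22},b_{33}\ra$, $\la a_{11},a_{23}\ra$, $\la a_{12},b_{33}\ra$&$1$&$v^3+3v^2+v$\\ \hline
(c) $S$&$(a,0,0)$; $(0,a,0)$; $(0,0,b)$&$S^y$; $S^{xz}$; $S$&$v$; $v$; $q$\\
\phantom{(c)} $S^{yz}$&$(b,b,0)\neq0$; $(0,0,b)$&$x=z\ell_1+y\ell_2=0$; $S^{yz}$&$q^2-1$; $q$\\
\phantom{(c)} $S^{x}$&$(a,0,b)$; $(0,b,b)$&$1$; $S^x$&$vq$; $q^2$\\ \hline
\end{tabular}
\medskip
\caption{Three elementary orbit problems.}\label{tab:forms}
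\end{table}

\begin{lemma}\label{lem:forms}
Table \ref{tab:forms} gives orbit representatives and their stabilizers for {\rm(a)} $S$ on $A/FE_{33}$, {\rm(b)} $S$ on $A$, and {\rm(c)} $S$, $S^{yz}$ and $S^x$ on row vectors $\ell\in F^3$.
\end{lemma}

\begin{proof}
(a) If $f_{11}\ne0$, use $x$ and $z$ to clear $f_{12}$ and $f_{13}$. What remains is $S^y$, which adds $yf_{22}$ to $f_{23}$. If $f_{11}=0\neq f_{12}$, then clearing $f_{22},f_{13},f_{23}$ determines $x,y,z$ in turn. If $f_{11}=f_{12}=0$, then $f_{13}$ and $f_{22}$ are invariant, and $xf_{13}+yf_{22}$ is added to $f_{23}$.

(b) Let the stabilizers found in (a) act on $f_{33}$. They add $2yf_{23}$ in the second and fourth lines of (a), and $2zf_{13}+y^2f_{22}$ in the third. So $f_{33}$ can be cleared if $f_{23}\ne0$, respectively $f_{13}\neq0$, and otherwise it is invariant.

(c) This is read off from $\ell u=(\ell_1,\ \ell_2+x\ell_1,\ \ell_3+y\ell_2+z\ell_1)$.
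\end{proof}

The coordinates $(x,y,z-xy/2)$ identify each proper stabilizer in the table with a vector space, which labels its characters. By Lemma \ref{lem:little}, the group $S$ itself has the $q^2$ linear characters $\phi(bx+b'y)$, and $v$ characters of degree $q$, induced from the characters $\phi(az)$ of $S^{xz}$.

\subsection{Notation for $\rF_4$}
Number the simple roots $\alpha_1,\dots,\alpha_4$ along the Dynkin diagram, with $\alpha_1,\alpha_2$ long, and denote roots by their coefficients. The highest root is $\theta=2342$. Write $U_\alpha=\{x_\alpha(t)\mid t\in F\}$ for the root subgroups; see \cite{Ca} for the commutator formula.

Let $Q$ be generated by the $U_\alpha$ with positive $\alpha_1$-coefficient, and $K$ by the remaining positive root subgroups. Then $U=Q\rtimes K$, and $Z=U_\theta$ is central in $U$. There are $14$ roots with $\alpha_1$-coefficient $1$. They pair off with sum $\theta$, and the structure constants are $\pm1$ or $\pm2$. Hence $Q/Z$ is a $14$-dimensional vector space on which the commutator is a nondegenerate symplectic form.

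The Levi subgroup with simple roots $\alpha_4,\alpha_3,\alpha_2$ has derived group $\Sp_6$, and $K$ is the subgroup of $\Sp_6(q)$ consisting of the matrices
$$
\begin{pmatrix}u&Yu^{-\tp}\\0&u^{-\tp}\end{pmatrix},\qquad u\in S,\ Y\in A.
$$
We identify this element with the affine map $X\mapsto uXu^\tp+Y$ of $A$, so that $K=A\rtimes S$. The coordinates $x,y,z$ belong to the roots $0001$, $0010$, $0011$. The entries $Y_{33},Y_{23},Y_{22},Y_{13},Y_{12},Y_{11}$ belong to $0100$, $0110$, $0120$, $0111$, $0121$, $0122$.

\section{Procedure to parametrize the irreducible characters of $U$}\label{sec:method}

\subsection{Lemmas required for the procedure}
Let $N$ be the product of the eight root subgroups whose $\alpha_2$-coefficient is at least $2$. No root has $\alpha_2$-coefficient $4$ or more, so $N$ is abelian. It is normal in $U$ and lies in $Q$. For $a\in F^\times$, let $\mu_a\in\Irr(N)$ send $x_\theta(t)$ to $\phi(at)$ and be trivial on the other seven root subgroups.

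\begin{lemma}\label{lem:centre}
The irreducible characters of $U$ that are nontrivial on $Z$ are the characters $\Ind_{NK}^U(\mu_a\vartheta)$, with $a\in F^\times$ and $\vartheta\in\Irr(K)$. These are pairwise distinct.
\end{lemma}

\begin{proof}
By the commutator formula, $K$ normalizes the product of the seven root subgroups, so it fixes $\mu_a$. The subspace $N/Z$ of $Q/Z$ is isotropic of dimension $7$. Therefore $Q/N$ permutes simply transitively the $q^7$ characters of $N$ that agree with $\mu_a$ on $Z$. Thus the stabilizer of $\mu_a$ is $NK$, and Lemma \ref{lem:little} applies.
\end{proof}

Let $\cP$ be the $14$-dimensional space of polynomials \eqref{eq:P} over $F$. It is spanned by the minors of $X$ of sizes $0,1,2,3$.

\begin{lemma}\label{lem:minors}
There is a bijection $P\mapsto\lambda_P$ from $\cP$ onto $\Irr(Q/Z)$ such that, for $\sigma\in K$, $n\in Q$ and $t\in F$,
$$
\lambda_P(\sigma n\sigma^{-1})=\lambda_{P\circ\sigma}(n),\qquad
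\lambda_P\bigl(\sigma x_{\alpha_1}(t)\sigma^{-1}\bigr)=\phi\bigl(tP(\sigma(0))\bigr).
$$
\end{lemma}

\begin{proof}
We work first over $\overline F$. By \cite[Theorem 2]{ABS}, for $\rF_4$ in odd characteristic each level of the unipotent radical of a maximal parabolic subgroup is an irreducible module for the Levi subgroup, and its highest weight is the highest root of that level. So $Q/Z$ is the irreducible $\Sp_6$-module whose highest weight is the restriction of $1342$. This weight is $\omega=\varepsilon_1+\varepsilon_2+\varepsilon_3$.

Let $\Omega$ be the irreducible variety of $6\times3$ matrices whose columns form a basis of a Lagrangian subspace. The $3\times3$ minors span an $\Sp_6$-module $\widehat\cP$ of functions on $\Omega$. Its highest weight is $\omega$, the weight of the bottom minor. The matrices $\binom X1h$, with $X$ symmetric and $h\in\mathrm{GL}_3$, are dense in $\Omega$, and $h$ multiplies all minors by $\det h$. So restriction to the matrices $\binom X1$ identifies $\widehat\cP$ with $\cP\otimes\overline F$. Comparing dimensions shows that $\widehat\cP\cong Q/Z$.

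Irreducible $\Sp_6$-modules are self-dual, and both modules are defined over $F$. Hence there is a $K$-isomorphism $n\mapsto\hat n$ from $Q/Z$ to $\cP^*$ which respects weights. Both $x_{\alpha_1}(1)$ and evaluation at $X=0$ have weight $-\omega$, so we may scale the isomorphism to make them correspond. Put $\lambda_P(n)=\phi(\hat n(P))$. Finally, $\sigma\in K$ sends $\binom X1$ to $\binom{\sigma(X)}1u^{-\tp}$, and $\det u=1$. So $K$ acts on $\cP$ by substitution, which gives both formulas.
\end{proof}

The second formula determines $\lambda_P$. Indeed, a member of $\cP$ has degree at most $2<q$ in each variable, so the evaluations at points of $A$ span $\cP^*$.

For $c\in A$ put $\Theta_c(X)=\tr(cX^\#)$. Let $R\le A$ be the radical of this quadratic form, and let $S_c$ be its stabilizer in $S$. If a linear form $\ell$ on $R$ is given, $S_{c,\ell}$ denotes its stabilizer in $S_c$. We write $K_P$ for the stabilizer of $P$ in $K$.

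\begin{lemma}\label{lem:square}
Fix $c\in A$, possibly zero. The $K$-orbits in $\cP$ that contain a polynomial with $\zeta=0$ and quadratic part $\Theta_c$ have the following representatives.
\begin{itemize}
\item[(i)] $P=\Theta_c+\tau$, for $\tau\in F$. Here $K_P=R\rtimes S_c$.
\item[(ii)] $P=\Theta_c+\tr(gX)$, where $\ell$ runs over representatives of the $S_c$-orbits on $R^*\setminus\{0\}$, and $\tr(gX)$ is one chosen extension of $\ell$ to $A$. Here $K_P\cap A=\ker\ell$, and the image of $K_P$ in $S$ is $S_{c,\ell}$. If $S_{c,\ell}$ fixes $g$, then $K_P=\ker\ell\rtimes S_{c,\ell}$.
\end{itemize}
\end{lemma}

\begin{proof}
The elements of $K$ that preserve the quadratic part form the group $A\rtimes S_c$. Let $B$ be the bilinear form of $\Theta_c$. Translation by $Y$ adds $B(Y,\cdot)+P(Y)-P(0)$ to $P$. The forms $B(Y,\cdot)$ are exactly the linear forms vanishing on $R$. So the restriction $\ell$ of the linear part to $R$ is invariant under $A$, while its extension to $A$ can be changed at will. A translation by $Y\in R$ just adds the constant $\ell(Y)$.

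If $\ell=0$, the $A$-orbit therefore contains exactly one polynomial $\Theta_c+\tau$, and its stabilizer in $A$ is $R$. If $\ell\ne0$, the $A$-orbit is determined by $\ell$, and the stabilizer in $A$ is $\ker\ell$. Letting $S_c$ act on these $A$-orbits gives the result.
\end{proof}

\subsection{Construction of the characters}\label{ss:construct}
In Section \ref{sec:stab} we list representatives $P$ for the $K$-orbits on $\cP$. For each we write $K_P=M\rtimes T$ with $M$ a vector group, and we list representatives $f$ for the $T$-orbits on $M^*$, with their stabilizers $T_f$. Apply Lemma \ref{lem:little} to $U/Z=(Q/Z)\rtimes K$, and then to $K_P$. It shows that the irreducible characters of $U/Z$ are, without repetition,
\begin{equation}\label{eq:chi}
\chi_{P,f,\psi}=\Ind_{QMT_f}^U(\lambda_P\,\phi_f\,\psi),\qquad\psi\in\Irr(T_f).
\end{equation}
The degree of this character is $[K:K_P]\,[T:T_f]\,\psi(1)$. By Lemma \ref{lem:centre}, the remaining characters of $U$ are
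\begin{equation}\label{eq:chi0}
\chi_{a,f,\psi}=\Ind_{NAS_f}^U(\mu_a\,\phi_f\,\psi),\qquad a\in F^\times,\ f\text{ in Table \ref{tab:forms}(b)},\ \psi\in\Irr(S_f),
\end{equation}
where $S_f$ is the stabilizer given in that table.

The group $T_f$ or $S_f$ will always be a vector group, a group of order $3$, or $S$. So $\psi$ is linear, unless the group is $S$ and $\psi$ is induced from a character $\phi(a'z)$ of $S^{xz}$. In that case replace $S$ by $S^{xz}$ and $\psi$ by $\phi(a'z)$, which does not change the induced character. Then \eqref{eq:chi} and \eqref{eq:chi0} exhibit every irreducible character of $U$ as induced from an explicit linear character.

\subsection{An example}
Take $P=\gamma(X_{22}X_{33}-X_{23}^2)+\beta X_{11}$ with $\beta\gamma\neq0$. Here $R$ consists of the matrices supported in the first row and column. Lemma \ref{lem:square} gives $M=U_{0121}U_{0111}$, with coordinates $Y_{12},Y_{13}$, and $T=S^y=U_{0010}$. The group $T$ adds $yY_{13}$ to $Y_{12}$. The forms $f=bY_{13}$ are fixed, and they yield $q^2$ characters of degree $q^6$, induced from $QMT$. The forms $f=aY_{12}$ represent the other orbits, and they yield $v$ characters of degree $q^7$, induced from $QM$. This is row 13 of Table \ref{tab:main}.

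\section{Orbits and stabilizers}\label{sec:stab}

Row numbers in this section refer to Table \ref{tab:main}. A \emph{count} $(n_0,n_1,\dots)$ for a group means that it has $n_i$ irreducible characters of degree $q^i$. When $K_P$ is a vector group, we take $M=K_P$ and $T=1$.

\subsection{Some one-parameter actions}
Let $T=(F,+)$ act linearly on a space with coordinates $f_1,\dots,f_n$. Let $i_1,\dots,i_r$ be distinct. We say that the action has \emph{pivots} $f_{i_1}\to f_{j_1},\dots,f_{i_r}\to f_{j_r}$ if the following two conditions hold.
\begin{itemize}
\item On the subspace $f_{i_1}=\dots=f_{i_{m-1}}=0$, each $t\in T$ fixes $f_{i_m}$ and adds $\kappa_mtf_{i_m}$ to $f_{j_m}$, for some constant $\kappa_m\ne0$.
\item The action is trivial on the subspace $f_{i_1}=\dots=f_{i_r}=0$.
\end{itemize}

\begin{lemma}\label{lem:pivot}
For such an action, the orbits are represented by the $q^{n-r}$ fixed vectors, together with the vectors that have $f_{j_m}=0$, where $f_{i_m}$ is their first nonzero pivot coordinate. The latter have trivial stabilizer. If the space is $M^*$, then $M\rtimes T$ has count $(q^{n-r+1},\ q^{n-1}-q^{n-r-1})$.
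\end{lemma}

\begin{proof}
By induction on $m$, the subspaces above are $T$-stable. So the first nonzero pivot coordinate $f_{i_m}$ is constant on an orbit, and $f_{j_m}$ takes each value exactly once on that orbit. The count follows from Lemma \ref{lem:little}.
\end{proof}

We call $M\rtimes T$ \emph{Heisenberg} if $M$ has a basis $m_1,m_2$ such that $t$ fixes $m_1$ and sends $m_2$ to $m_2+\kappa tm_1$, with $\kappa\ne0$. Then $(n,r)=(2,1)$. The representatives are $(f(m_1),f(m_2))=(0,b)$ and $(a,0)$, and the count is $(q^2,v)$.

For $j=0,1,2$, let $\Pi_j$ be the space of polynomials $\pi=\pi_4W^4+\dots+\pi_0$, taken modulo those of degree less than $j$. Let $t\in T$ act by $\pi(W)\mapsto\pi(W+t)$. The next lemma is the only place where the proof distinguishes $p=3$ from $p>3$.

\begin{lemma}\label{lem:quartic}
If $p>3$, then $\Pi_j$ has pivots $\pi_4\to\pi_3,\dots,\pi_{j+1}\to\pi_j$. If $p=3$, then $\Pi_2$ has the single pivot $\pi_4\to\pi_3$, and $\Pi_1$ has pivots $\pi_4\to\pi_3$, $\pi_2\to\pi_1$. For $p=3$, the orbits on $\Pi_0$ are represented by:
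\begin{itemize}
\item[(i)] the $\pi$ with $\pi_4\ne0=\pi_3$, and those with $\pi_4=\pi_1=0\neq\pi_2$;
\item[(ii)] the nonzero $\pi_3W^3+\pi_1W$ with no root in $F^\times$;
\item[(iii)] $\pi_3(W^3-\epsilon^2W+i\epsilon^3t_0)$, where $\pi_3\in F^\times$, $\epsilon\in F^\times/\{\pm1\}$ and $i\in\F_3$, and $t_0$ is a fixed element with $\Tr_{F/\F_3}(t_0)=1$;
\item[(iv)] the constants.
\end{itemize}
The stabilizer is trivial in {\rm(i)} and {\rm(ii)}, is $\epsilon\F_3$ in {\rm(iii)}, and is $T$ in {\rm(iv)}.
\end{lemma}

\begin{proof}
If $\pi$ has degree at most $d$, then translation adds $dt\pi_d$ to $\pi_{d-1}$. This settles the case $p>3$.

Let $p=3$. The pivot $\pi_4\to\pi_3$ persists. If $\pi_4=0$, then
$$
\pi(W+t)-\pi(W)=2t\pi_2W+(\pi_3t^3+\pi_2t^2+\pi_1t).
$$
This gives the assertions on $\Pi_2$ and $\Pi_1$, and also (i). If moreover $\pi_2=0$, only the constant term moves, and it moves by the additive map $t\mapsto\pi_3t^3+\pi_1t$. This map is zero in (iv) and bijective in (ii). Otherwise $\pi_1=-\pi_3\epsilon^2\neq0$. The kernel is then $\epsilon\F_3$, and the image is $\pi_3\epsilon^3\{s^3-s\mid s\in F\}=\pi_3\epsilon^3\ker\Tr_{F/\F_3}$. This gives (iii).
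\end{proof}

There are $3v^2/2$ orbits in (iii). In (i) and (ii) together there are
$$
vq^3+vq^2+(q^2-1-v^2/2)=q^4-1-v^2/2.
$$

\subsection{A method for finding stabilizers}
Fix $k\in\{1,2,3\}$ and write $X=[X',w,d]$. Here $X'$ is the $2\times2$ block omitting index $k$, $w$ is the rest of column $k$, and $d=X_{kk}$. Let $\xi,\eta$ be vectors in the span of the $e_i$ with $i\ne k$, and let $s$ be a symmetric $2\times2$ block. Define
$$
\rho_k(\xi,\eta,s)\colon\ [X',w,d]\mapsto[X'+2\xi\cdot w+d\,\xi\cdot\xi+\xi\cdot\eta+s,\ w+d\xi+\eta,\ d].
$$
This is the affine map with $u=1+\xi e_k^\tp$ and $Y=[\xi\cdot\eta+s,\eta,0]$. It lies in $K$ when $\xi$ is in the span of the $e_i$ with $i<k$. Composition gives
\begin{equation}\label{eq:prod}
\rho_k(\xi,\eta,s)\,\rho_k(\tilde\xi,\tilde\eta,\tilde s)=\rho_k(\xi+\tilde\xi,\ \eta+\tilde\eta,\ s+\tilde s+\xi\cdot\tilde\eta-\tilde\xi\cdot\eta).
\end{equation}

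Suppose that $c=[c',0,0]$ and $g=[g',h,0]$, and let $C$ be the adjugate of $c'$. Then
\begin{equation}\label{eq:block}
\Theta_c(X)=d\tr(CX')-w^\tp Cw,\qquad\tr(gX)=\tr(g'X')+2h^\tp w.
\end{equation}
Put $P=\Theta_c+\tr(gX)$ and $\delta=g'\xi-C\eta$. Substituting, we find
$$
P\circ\rho_k(\xi,\eta,s)-P=2\delta^\tp w+d\bigl(\delta^\tp\xi+\tr(Cs)+2h^\tp\xi\bigr)+\bigl(\delta^\tp\eta+\tr(g's)+2h^\tp\eta\bigr).
$$
So $\rho_k(\xi,\eta,s)$ fixes $P$ if and only if
\begin{equation}\label{eq:fix}
g'\xi=C\eta,\qquad\tr(Cs)+2h^\tp\xi=0,\qquad\tr(g's)+2h^\tp\eta=0.
\end{equation}
We use these linear equations to write down elements of $K_P$. Lemma \ref{lem:square}(ii) gives $|K_P|=|\ker\ell|\,|S_{c,\ell}|$, which tells us when we have found them all.

\subsection{The stabilizers for type $\rF_4$}\label{ss:cases}

\subsubsection*{The group $K$ and the case $\zeta\neq0$ (rows 0, 1)}
By Table \ref{tab:forms}(b) and Lemma \ref{lem:little}, the group $K=A\rtimes S$ has count
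$$
\mathbf k=(q^3,\ q^4-q,\ 2vq^2,\ v^3+3v^2+v).
$$
With \eqref{eq:chi0}, this gives row 0. Now let $\zeta\ne0$. Since
$$
\det(X+Y)=\det X+\tr(YX^\#)+\tr(Y^\#X)+\det Y,
$$
translation by $Y$ replaces $c$ by $c+\zeta Y$. So each $A$-orbit has exactly one member with $c=0$. On these members $S$ fixes $\zeta$ and $\tau$, and acts on $g$ by \eqref{eq:cong}. Thus $g$ runs over Table \ref{tab:forms}(b), and $K_P$ is the stabilizer given there. We take $M=0$ and $T=K_P$. For fixed $\zeta,\tau$, the pairs $(g,\psi)$ are again the labels of $\Irr(K)$. This gives row 1.

\medskip

From now on $\zeta=0$. We have $\Theta_c(uXu^\tp)=\Theta_{u^{-1}cu^{-\tp}}(X)$. Let $J$ be the antidiagonal permutation matrix. Then $JcJ$ transforms by \eqref{eq:cong} under the element $Ju^{-\tp}J$ of $S$. So the normal forms for $c$ come from Table \ref{tab:forms}(b), on replacing each index $i$ by $4-i$ and interchanging $S^x\leftrightarrow S^y$ and $S^{xz}\leftrightarrow S^{yz}$. We sort them by rank and apply Lemma \ref{lem:square}.

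\subsubsection*{Rank three (rows 2, 3)}
Over $\overline F$, the form $\Theta_c$ is equivalent to
$$
\tr X^\#=X_{11}X_{22}+X_{11}X_{33}+X_{22}X_{33}-X_{12}^2-X_{13}^2-X_{23}^2,
$$
which is nondegenerate for odd $p$. So $R=0$ and $K_P=S_c$. This group is isomorphic to $F$ for $c=\la a_{13},a_{22}\ra$, and is trivial for the other normal forms.

\subsubsection*{Rank two (rows 4--6)}
Let $\{i,j,k\}=\{1,2,3\}$ with $i<j$. The normal forms with zero $k$th row make up the set $\cC_k$ of the $vq$ matrices $\la a_{ii},a_{jj}\ra$ and $\la a_{ij}\ra$. For these, $S_c$ is the group of all $\rho_k(\xi,0,0)$ lying in $K$, of order $q^{k-1}$. Since $C$ is invertible, \eqref{eq:block} shows that
$$
R=\{[s,0,0]\mid\tr(Cs)=0\}.
$$
The group $S_c$ acts trivially on $R$. Hence Lemma \ref{lem:square}(i) gives $K_P=R\times S_c\cong F^{k+1}$, which is row 4.

For Lemma \ref{lem:square}(ii), let $g=[g',0,0]$ with $g'$ nonzero in a fixed complement to $FC$. We take $g=\la b_{ii},b_{ij}\ra\ne0$ if $c$ is diagonal, and $g=\la b_{ii},b_{jj}\ra\ne0$ otherwise. Call this set $\cG_c$. The matrix $E=C^{-1}g'$ is not scalar. By \eqref{eq:fix} and a comparison of orders,
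$$
K_P=\{\rho_k(\xi,E\xi,s)\in K\mid[s,0,0]\in\ker\ell\}.
$$
For $k\le2$, all the vectors $\xi$ are proportional, so $K_P\cong F^k$ by \eqref{eq:prod}. This is row 5.

For $k=3$, define $M$ by $\xi\in Fe_1$, and define $T$ by $\xi\in Fe_2$ and $s=0$. By \eqref{eq:prod}, conjugation by $\rho_3(te_2,tEe_2,0)$ sends $\rho_3(t'e_1,t'Ee_1,s)$ to the same element with $s$ increased by $2tt'(e_2\cdot Ee_1-e_1\cdot Ee_2)$. The bracket vanishes only for scalar $E$. So $K_P$ is Heisenberg, which is row 6.

\subsubsection*{Rank one (rows 7--17)}
Here $c=\gamma E_{kk}$ with $\gamma\neq0$, and $S_c$ is $S$, $S^{yz}$ or $S^x$ according as $k=1$, $2$ or $3$. The form $\Theta_c$ is $\gamma$ times the principal minor omitting $k$. So $R=\{r\cdot e_k\mid r\in F^3\}$. We identify $R$ with $F^3$, on which $S_c$ acts by $r\mapsto ur$. The restriction $\ell$ of $\tr(gX)$ to $R$ is then the $k$th row of $g$, and we take $g$ to be zero outside row and column $k$.

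Table \ref{tab:forms}(c) lists the $S_c$-orbits on $R^*$. It serves two purposes. In case (i) of Lemma \ref{lem:square} it lists the forms $f$ for $K_P=R\rtimes S_c$, which gives rows 7--9. In case (ii) it lists the possible $g$, which are those of rows 10--17.

In \emph{rows 10--13}, the group $S_{c,\ell}$ fixes $g$ by \eqref{eq:cong}, so $K_P=\ker\ell\rtimes S_{c,\ell}$. In row 10 we have $S_{c,\ell}=1$. In row 11, $S^x$ acts trivially on $\ker\ell=Fe_1+Fe_3$. In row 12, $S^x$ acts on $\ker\ell=Fe_1+F(g_{33}e_2-g_{23}e_3)$. In row 13, $S^y$ acts on $\ker\ell=Fe_2+Fe_3$. The last two groups are Heisenberg.

In rows 14 and 15, $c=\gamma E_{22}$. We use blocks for the index $3$, so that $C=\gamma E_{11}$, and we write $\xi=(z,y)^\tp$.

In \emph{row 14} we have $h=0$, and $S_{c,\ell}$ is given by the line $g_{12}z+g_{22}y=0$. By \eqref{eq:fix} and \eqref{eq:prod}, the elements $\rho_3(\xi,\gamma^{-1}g_{12}y\,e_1,0)$ with $\xi$ on this line form a complement $T\cong F$ to $M=\ker\ell$ in $K_P$. They act on $R$ by $r\mapsto r+r_3\xi$. Since $M$ is spanned by the line and $e_3$, the group $K_P$ is Heisenberg.

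In \emph{row 15} we have $g'=0$ and $h=g_{23}e_2$. The elements $\rho_3(\xi,0,s)$ with $\gamma s_{11}+2g_{23}y=0$ fix $P$. They form a group isomorphic to $F^4$, which is $K_P$ by its order.

In \emph{row 16} we have $c=\gamma E_{11}$ and $g_{13}=\kappa\gamma$, with $\kappa\ne0$. We apply \eqref{eq:fix} twice. For the index $3$ we have $C=\gamma E_{22}$, $g'=0$ and $h=g_{13}e_1$. For the index $2$ we have $C=\gamma E_{33}$, $g'=g_{13}(E_{13}+E_{31})$ and $h=0$. So $K_P$ contains
$$
M=\{\rho_3(\xi,0,s)\mid\xi=(z,y)^\tp,\ s_{22}=-2\kappa z\}\cong F^4,\qquad
T=\{\rho_2(te_1,\kappa te_3,0)\mid t\in F\}\cong F.
$$
These intersect trivially, and $|K_P|=q^5$, so $K_P=MT$.

The element $t$ of $T$ has linear part $u_t=1+tE_{12}$. In blocks for the index $3$, its translation part is $[0,w_t,0]$ with $w_t=(\kappa t^2/2,\kappa t)^\tp$. It therefore conjugates $\rho_3(\xi,0,s)$ to
$$
\rho_3\bigl(u_t\xi,\ 0,\ u_tsu_t^\tp-2(u_t\xi)\cdot w_t\bigr).
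$$
In the coordinates of $M$, it fixes $y$ and acts by
$$
z\mapsto z+ty,\qquad
s_{12}\mapsto s_{12}-3\kappa tz-\tfrac32\kappa t^2y,\qquad
s_{11}\mapsto s_{11}+2ts_{12}-3\kappa t^2z-\kappa t^3y.
$$
Identify $\pi\in\Pi_1$ with the linear form
$$
\pi_1y+2\pi_2z-2\kappa^{-1}\pi_3s_{12}-4\kappa^{-1}\pi_4s_{11}.
$$
The formulas above then say that $t$ acts on $M^*$ by $\pi(W)\mapsto\pi(W+t)$. So Lemma \ref{lem:quartic} gives the orbits.

\emph{Row 17} is obtained from row 16 by interchanging the indices $2$ and $3$ in $X$. This carries $T$, and the $T$-stable subgroup $y=0$ of $M$, into $K$. Together their images have order $q^4$, so they make up the new stabilizer. Setting $y=0$ discards $\pi_1$, and hence $M^*=\Pi_2$.

\subsubsection*{Rank zero (rows 18--24)}
Now $R=A$. A constant polynomial has stabilizer $K$, which gives row 18. Otherwise $P=\tr(gX)$ with $g\ne0$ in Table \ref{tab:forms}(b). Then $M=\ker P$, the group $T$ is the stabilizer given in that table, and $T$ acts on $M^*=A/Fg$ by \eqref{eq:cong}. For \emph{row 19} the orbits are those of Table \ref{tab:forms}(a), and in \emph{row 24} we have $T=1$.

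In \emph{row 20} we have $T=S^{xz}$. Use blocks for the index $1$, so that $g=[g',0,0]$ and $f=[f',\nu,f_{11}]$. With $\xi=(x,z)^\tp$, the action is
$$
\nu\mapsto\nu+f_{11}\xi,\qquad f'\mapsto f'+2\xi\cdot\nu+f_{11}\,\xi\cdot\xi\pmod{Fg'}.
$$
For $\nu\neq0$ the map $\xi\mapsto\xi\cdot\nu$ is injective. So the representatives are as follows.
\begin{itemize}
\item $f_{11}\ne0$ and $\nu=0$, with any $f'$ modulo $Fg'$. Here $T_f=1$.
\item $f_{11}=0$ and $\nu\ne0$, where $g'\notin F^2\cdot\nu$, with $f'=0$. Here $T_f=1$.
\item $f_{11}=0$ and $\nu\ne0$, where $g'=\xi_0\cdot\nu$, with any of the $q$ classes of $f'$ modulo $F^2\cdot\nu$. Here $T_f=F\xi_0$.
\item $f_{11}=0$ and $\nu=0$, with any $f'$ modulo $Fg'$. Here $T_f=T$.
\end{itemize}
The third case occurs when $g_{22}f_{13}^2-2g_{23}f_{12}f_{13}+g_{33}f_{12}^2=0$. This has $v^2q$ solutions $(g,\nu)$ with $g=\la a_{22},b_{33}\ra$, and $2v^2$ solutions with $g=\la a_{23}\ra$. Summing over the $q^2-1$ choices of $g$, we get $q^4(q^2-1)$ characters of $U$ of degree $q^2$, and $v^2q^2(q+2)$ of degree $q^3$. The number of degree $q^4$ is
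$$
vq^2(q^2-1)+(q^2-1)^2-v^2(q+2)=v^2(q^3+2q^2+q-1).
$$

In \emph{rows 21 and 22} we have $T=S^y$. In row 21, identify $A/Fg$ with the $T$-stable subspace $f_{11}=0$. By \eqref{eq:cong}, the pivots are $f_{22}\to f_{23}$, $f_{23}\to f_{33}$, $f_{12}\to f_{13}$. In row 22 the coordinate $f_{13}$ is discarded, and only the first two pivots remain.

In \emph{row 23} we have $T=\{\exp(tn)\mid t\in F\}$, where $n=g_{13}E_{23}-g_{22}E_{12}$. Put
$$
\nu(W)=\exp(Wn)e_3=\bigl(-\tfrac12g_{13}g_{22}W^2,\ g_{13}W,\ 1\bigr)^\tp.
$$
The map $f\mapsto\nu(W)^\tp f\,\nu(W)$ sends $A$ onto $\Pi_0$ and kills $g$, so it identifies $M^*$ with $\Pi_0$. As $\exp(tn)\nu(W)=\nu(W+t)$, the action is by translation, and Lemma \ref{lem:quartic} gives the orbits. For $p=3$, each of the $3v^2/2$ orbits of type (iii) yields three characters of $U$ of degree $q^3\cdot q/3$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
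We have found one representative $P$ for each $K$-orbit on $\cP$, a decomposition $K_P=M\rtimes T$, and one representative $f$ for each $T$-orbit on $M^*$. Every $T_f$ is a vector group, a group of order $3$, or $S$. By \S\ref{ss:construct}, the characters \eqref{eq:chi} and \eqref{eq:chi0} are therefore all the irreducible characters of $U$, without repetition, and each is induced from the linear character specified there. The last column of Table \ref{tab:main} follows from Table \ref{tab:forms} and Lemmas \ref{lem:pivot} and \ref{lem:quartic}. Adding its entries gives Table \ref{tab:degrees}.
\end{proof}

\appendix
\section*{Appendix: Tables for $\Irr(U)$}

Row 0 of Table \ref{tab:main} consists of the characters \eqref{eq:chi0}. Every other row consists of the characters \eqref{eq:chi} for the polynomials \eqref{eq:P} with the stated $c$ and $g$. The scalar $\zeta$ runs over $F^\times$ in row 1, and is zero elsewhere. The scalar $\tau$ runs over $F$ in row 1 and in the rows with $g=0$, and is zero elsewhere.

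The fourth column describes $K_P$, whose elements are given in \S\ref{ss:cases}, and says where the forms $f$ are listed. For a vector group $F^m$ all $f$ occur. The symbol $[n,r]$ refers to Lemma \ref{lem:pivot}, and Heisenberg groups are of type $[2,1]$. In all cases $\psi$ runs over $\Irr(T_f)$. The last column gives the numbers of characters of $U$ in the row that have degrees $q^e,q^{e+1},\dots$. Recall that $v=q-1$ and $\mathbf k=(q^3,q^4-q,2vq^2,v^3+3v^2+v)$.

\begin{table}[p]\scriptsize
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|r|l|l|l|c|l|}
\hline
Row&$c$&$g$&$K_P$ and choice of $f$&$e$&Numbers\\ \hline\hline
0&--&--&$K$; Table \ref{tab:forms}(b)&7&$v\,\mathbf k$\\ \hline
1&$0$&Table \ref{tab:forms}(b)&$S_g$; $f=0$&6&$vq\,\mathbf k$\\ \hline
2&$\la a_{11},a_{22},a_{33}\ra$,&$0$&$1$&9&$q(v^3+2v^2)$\\
&$\la a_{12},a_{33}\ra$, $\la a_{11},a_{23}\ra$&&&&\\
3&$\la a_{13},a_{22}\ra$&$0$&$F$&8&$v^2q^2$\\ \hline
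4&$\cC_k$, $k=1,2,3$&$0$&$F^{k+1}$&$8-k$&$vq^{k+3}$\\
5&$\cC_k$, $k=1,2$&$\cG_c$&$F^k$&$9-k$&$vq^{k+1}(q^2-1)$\\
6&$\cC_3$&$\cG_c$&Heisenberg&6&$vq(q^2-1)\,(q^2,v)$\\ \hline
7&$\la a_{33}\ra$&$0$&$R\rtimes S^x$; Table \ref{tab:forms}(c)&5&$vq\,(q^3,vq)$\\
8&$\la a_{22}\ra$&$0$&$R\rtimes S^{yz}$; Table \ref{tab:forms}(c)&4&$vq\,(q^3,q^3-q)$\\
9&$\la a_{11}\ra$&$0$&$R\rtimes S$; Table \ref{tab:forms}(c)&3&$vq\,(q^3,q^3-q,vq)$\\
10&$\la a_{33}\ra$&$\la a_{13},b_{33}\ra$&$F^2$&7&$v^2q^3$\\
11&$\la a_{33}\ra$&$\la a_{23}\ra$&$F^3$&6&$v^2q^3$\\
12&$\la a_{33}\ra$&$\la b_{23},a_{33}\ra$&Heisenberg&6&$v^2q\,(q^2,v)$\\
13&$\la a_{11}\ra$&$\la a_{11}\ra$&Heisenberg&6&$v^2\,(q^2,v)$\\
14&$\la a_{22}\ra$&$\la b_{12},b_{22}\ra\ne0$&Heisenberg&6&$v(q^2-1)\,(q^2,v)$\\
15&$\la a_{22}\ra$&$\la a_{23}\ra$&$F^4$&5&$v^2q^4$\\
16&$\la a_{11}\ra$&$\la a_{13}\ra$&$\Pi_1$; $[4,3]$ if $p>3$&4&$v^2\,(q^2,q^3-1)$\\
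&&&$\Pi_1$; $[4,2]$ if $p=3$&4&$v^2\,(q^3,q^3-q)$\\
17&$\la a_{11}\ra$&$\la a_{12}\ra$&$\Pi_2$; $[3,2]$ if $p>3$&5&$v^2\,(q^2,q^2-1)$\\
&&&$\Pi_2$; $[3,1]$ if $p=3$&5&$v^2\,(q^3,vq)$\\ \hline
18&$0$&$0$&$K$; Table \ref{tab:forms}(b)&0&$q\,\mathbf k$\\
19&$0$&$\la a_{33}\ra$&$M\rtimes S$; Table \ref{tab:forms}(a)&1&$v\,(q^3,q^4-q,vq^2,vq)$\\
20&$0$&type II&$M\rtimes S^{xz}$; \S\ref{ss:cases}&2&$\bigl(q^4(q^2-1),\ v^2q^2(q+2),$\\
&&&&&\quad$v^2(q^3+2q^2+q-1)\bigr)$\\
21&$0$&$\la a_{11},b_{33}\ra$&$M\rtimes S^y$; $[5,3]$&3&$vq\,(q^3,q^4-q)$\\
22&$0$&$\la a_{13}\ra$&$M\rtimes S^y$; $[5,2]$&3&$v\,(q^4,q^4-q^2)$\\
23&$0$&$\la a_{13},a_{22}\ra$&$\Pi_0$; $[5,4]$ if $p>3$&3&$v^2\,(q^2,q^4-1)$\\
&&&$\Pi_0$; Lemma \ref{lem:quartic} if $p=3$&3&$v^2\,(q^2,q^4-1-v^2/2)$,\\
&&&&&and $9v^4/2$ of degree $q^4/3$\\
24&$0$&type V&$F^5$&4&$q^5(v^3+3v^2+v)$\\ \hline
\end{tabular}
\medskip
\caption{The irreducible characters of $U$ for odd $q$.}\label{tab:main}
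\end{table}

\begin{table}[ht]\scriptsize
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|l|l|}
\hline
Degree&Rows&Number for $p>3$&Add for $p=3$\\ \hline\hline
$1$&18&$v^4+4v^3+6v^2+4v+1$&\\
$q$&18, 19&$v^5+6v^4+13v^3+12v^2+4v$&\\
$q^2$&18--20&$v^6+7v^5+20v^4+28v^3+18v^2+4v$&\\
$q^3$&9, 18--23&$4v^5+20v^4+33v^3+21v^2+4v$&\\
$q^4/3$&23&$0$&$9v^4/2$\\
$q^4$&8, 9, 16, 19--24&$v^8+8v^7+28v^6+58v^5+79v^4+66v^3+24v^2+2v$&$v^5+3v^4/2+v^3$\\
$q^5$&4, 7--9, 15--17&$v^7+7v^6+22v^5+39v^4+37v^3+15v^2+2v$&$v^5+2v^4$\\
$q^6$&1, 4, 6, 7, 11--14, 17&$2v^6+14v^5+36v^4+40v^3+17v^2+2v$&$-v^3$\\
$q^7$&0, 1, 4--6, 10, 12--14&$2v^6+13v^5+32v^4+34v^3+13v^2+2v$&\\
$q^8$&0, 1, 3, 5&$4v^5+15v^4+19v^3+8v^2$&\\
$q^9$&0--2&$v^5+7v^4+11v^3+5v^2$&\\
$q^{10}$&0&$v^4+3v^3+v^2$&\\ \hline
\end{tabular}
\medskip
\caption{Totals by degree. For $q=3$, the lines $q^3$ and $q^4/3$ are to be added together.}\label{tab:degrees}
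\end{table}

\clearpage
\end{document}
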